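\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\HH}{\widehat{\mathcal{H}}}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\LRFH}{\mathrm{LRFH}}
\newcommand{\arsinh}{\operatorname{arsinh}}

\begin{document}
\title[Lagrangian Rabinowitz Floer homology in a rotating frame]{A short construction of Lagrangian Rabinowitz Floer homology for the two-boost problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cieliebak, Frauenfelder, Miranda and Wi\'sniewska studied the two-boost problem in a rotating frame through the Lagrangian Rabinowitz Floer homology of noncompact energy hypersurfaces. We give a short proof of their theorems on the existence, invariance and positive part of this homology, for a larger class of Hamiltonians. The bounds on Floer trajectories follow from one estimate on the path space and two ordinary differential inequalities. No maximum principle is used.
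\end{abstract}
\maketitle

\section{Introduction}

A short burn of its engine changes the momentum of a spacecraft but not its position. Hohmann \cite{Ho} showed how to pass between circular Kepler orbits with two such boosts. For a general Hamiltonian $H$ on a cotangent bundle $T^*Q$, the \emph{two-boost problem} asks for an orbit of prescribed energy, say zero, from a given fibre $T^*_{q_0}Q$ to a given fibre $T^*_{q_1}Q$. Let $\mathscr{H}_{q_0,q_1}$ be the space of $W^{1,2}$-paths $v:[0,1]\to T^*Q$ between these fibres, and let $\lambda=p\,dq$. The orbits in question are critical points of the \emph{Rabinowitz action functional}
$$
\A^H_{q_0,q_1}(v,\eta)=\int_0^1\lambda(\p_tv)\,dt-\eta\int_0^1H(v)\,dt,\qquad (v,\eta)\in\mathscr{H}_{q_0,q_1}\times\R .
$$

For compact energy hypersurfaces, the Floer homology of this functional was constructed by Merry \cite{Me}, following the periodic case in \cite{CF}. The energy hypersurfaces of the restricted three-body problem are not compact. To model their ends, Cieliebak, Frauenfelder, Miranda and Wi\'sniewska \cite{CFMW} consider Hamiltonians $H_0-h$ on $T^*\R^2$, where
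\begin{equation}\label{H0}
H_0(q,p)=\tfrac12|p|^2+\langle p,Bq\rangle,\qquad B=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\end{equation}
is the \emph{Copernican Hamiltonian} and $h$ belongs to
$$
\mathcal{H}=\bigl\{h\in C^\infty(T^*\R^2)\ \big|\ dh\text{ has compact support},\ h>0,\ h-\langle p,\p_ph\rangle>0\bigr\}.
$$
It costs nothing to be more general. We let $B$ be any skew-symmetric $2\times2$ matrix, and we let $\HH$ be the set of smooth functions $h$ which satisfy, for some $L\ge1$,
\begin{equation}\label{hL}
|h|+|dh|\le L\qquad\text{and}\qquad \tfrac12|p|^2+h-\langle p,\p_ph\rangle\ge\frac{1+|p|^2}{L}.
\end{equation}
The set $\HH$ is convex and open in the uniform $C^1$-topology. It contains $\mathcal{H}$, because for $h\in\mathcal{H}$ the positive function $h-\langle p,\p_ph\rangle$ is constant outside a compact set. So the next two results contain Theorems 1.1 and 1.2 of \cite{CFMW}. Coefficients are in $\Z_2$.

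\begin{thm}\label{thm:main}
Let $q_0,q_1\in\R^2$ be arbitrary. The Lagrangian Rabinowitz Floer homology $\LRFH_*(\A^{H_0-h}_{q_0,q_1})$ is well defined for each $h\in\HH$, and up to isomorphism it does not depend on $h$.
\end{thm}

\begin{thm}\label{thm:pos}
If $q_0\ne q_1$, then the positive part $\LRFH^+_*(\A^{H_0-h}_{q_0,q_1})$ is well defined for each $h\in\HH$. It is $\Z_2$ in degree $1/2$ and vanishes in all other degrees.
\end{thm}

\begin{cor}\label{cor:chord}
If $q_0\ne q_1$ and $h\in\HH$, then the two-boost problem for $H_0-h$ has a solution of energy $0$. In particular, it has a solution for $H_0-V$ at every energy $c>0$ whenever $V:\R^2\to[0,\infty)$ is smooth with $V$ and $dV$ bounded.
\end{cor}

The difficulty is to keep Floer trajectories in a compact set. The proof in \cite{CFMW} follows \cite{PW}. It first bounds the set where the gradient of the action is small. Away from this set it applies Aleksandrov's maximum principle to $|q|^2$ and, after a reflection, to $|p|^2$. This requires $W^{1,1}$-estimates for the error terms in both Laplacians, and homotopies have to be cut into small steps. Wi\'sniewska \cite{W2} recently extended this method to other angular velocities and to functions $h$, still constant at infinity, for which the left side of the second inequality in \eqref{hL} is positive. These functions also lie in $\HH$.

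Our argument has three steps.
\begin{enumerate}
\item On the \emph{whole} path space, $|\eta|+\|v\|_{L^2}$ is bounded linearly by the action and its gradient (Lemma \ref{lem:path}). Almost critical points need no separate treatment.
\item Hence the action satisfies a Gronwall inequality along Floer trajectories (Lemma \ref{lem:action}). This bounds the action and the energy, and gives the Novikov condition, for homotopies of any size.
\item Since $\int p\,dq$ is a quadratic form, the energy on a strip of width $2r$ satisfies a differential inequality in $r$. It therefore decays like a power of $r$, and this turns $L^2$-bounds into $L^\infty$-bounds (Lemma \ref{lem:sup}).
\end{enumerate}
The last step uses no second derivatives and needs no separate argument at the boundary. It also does not need the almost complex structure to be standard at infinity.

\begin{rem}
Several ingredients have a history. The bound on $\eta$ by means of the Liouville field, and the use of slow homotopies, come from \cite{CF}. Lemma \ref{lem:path} is a global version of the estimates for almost critical points in \cite[\S\S3.1--3.2]{CFMW}. The function $f$ and the deformation to the free particle in Section \ref{sec:pos} are taken from \cite[\S4]{CFMW}. For the fixed-period Floer equation, deriving $L^\infty$-bounds from estimates on the slices $v(s,\cdot)$ is a known strategy, see \cite{AS,Ir,AK}. Step (3) is Morrey's Dirichlet growth argument \cite{Mo}, familiar for holomorphic curves from \cite[Chapter 4]{MS}, run on strips instead of discs. No result of \cite{CFMW} is assumed. We quote only general Floer theory, in the form stated in \S\ref{ss:traj}, and basic properties of the Maslov index.
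\end{rem}

\section{Lagrangian Rabinowitz Floer homology}

This section fixes the definitions, which are those of \cite{Me,CFMW}, and reduces Theorem \ref{thm:main} to two a priori bounds. We fix $B,q_0,q_1$ and write $H=H_0-h$ and $\A^H=\A^H_{q_0,q_1}$. The symbol $\|\cdot\|$ denotes the Euclidean $L^2$-norm on $[0,1]$.

\subsection{The action functional}\label{ss:functional}

With $\om=d\lambda$ and $dH=\om(\cdot,X_H)$, the $(q,p)$-components of the Hamiltonian vector field are
\begin{equation}\label{XH}
X_H=(p+Bq-\p_ph,\ Bp+\p_qh).
\end{equation}
It has linear growth, so its flow $\phi^t$ is complete. By \eqref{hL},
\begin{equation}\label{Liou}
\lambda(X_H)-H=\langle p,\p_pH\rangle-H=\tfrac12|p|^2+h-\langle p,\p_ph\rangle\ge\frac{1+|p|^2}{L}.
\end{equation}
Along each ray in a fibre, $H$ is therefore negative at $p=0$ and has positive derivative at every zero. It also tends to $+\infty$. So $(q,p)\mapsto(q,p/|p|)$ is a diffeomorphism from $\Sigma=H^{-1}(0)$ onto $\R^2\times S^1$, and $\lambda|_\Sigma$ is a contact form. The fibre $T^*_{q_i}\R^2$ meets $\Sigma$ transversely in a Legendrian circle $\Lambda_i$, which corresponds to $\{q_i\}\times S^1$.

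The differential of the action is
$$
d\A^H(v,\eta)[\zeta,\sigma]=\int_0^1\om(\zeta,\p_tv-\eta X_H)\,dt-\sigma\int_0^1H(v)\,dt .
$$
Critical points are thus the \emph{chords} $v(t)=\phi^{t\eta}(z)$ with $z\in\Lambda_0$ and $\phi^\eta(z)\in\Lambda_1$. The Hessian at a chord has trivial kernel exactly when $(z,\eta)\mapsto\phi^\eta(z)$ is transverse to $\Lambda_1$ in $\Sigma$ there. We call $h$ \emph{nondegenerate} if this holds at all chords with $\eta\neq0$. Chords with $\eta=0$ exist only if $q_0=q_1$. They then form the circle $\Lambda_0$, which is Morse--Bott because $X_H$ is not tangent to it.

\begin{lem}\label{lem:generic}
Every $h\in\HH$ can be made nondegenerate by adding an arbitrarily $C^\infty$-small function of compact support.
\end{lem}

\begin{proof}
This is the usual Sard--Smale argument. Let $U$ be a bounded open neighbourhood of $\Lambda_0$. Let $k$ range over a small ball in a separable Banach space of smooth functions supported in $\overline U$ whose $C^1$-closure contains $C_c^\infty(U)$. View the flow on the zero set of $H-k$ as a flow $\phi_k^t$ on $\R^2\times S^1$, and consider $\phi_k^\eta(z)$ for $z\in\Lambda_0$ and $\eta\ne0$.

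Its derivative in $k$ is onto if the orbit segment has no self-intersection, except possibly between its two ends. Indeed, take a variation $\hat k$ which vanishes on the segment and is supported near an interior point of it in $U$. Along the segment, $X_{\hat k}$ can be any field tangent to the energy level and supported near that point. So the displacement $-\int_0^\eta D\phi_k^{\eta-t}X_{\hat k}\,dt$ of the end point can be any tangent vector.

Apply the Sard--Smale theorem on the open set where this derivative is onto. For generic $k$, the conditions $\phi_k^\eta(z)=z$ and $\phi_k^\eta(z)\in\Lambda_1$ on $(z,\eta)$ are both cut out transversely there. The first consists of three equations in two unknowns, so it has no solutions there. Taking for $\eta$ a minimal period, we see that no periodic orbit meets $\Lambda_0$. Hence all chords with $\eta\ne0$ are embedded, and the second condition shows that they are nondegenerate.
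\end{proof}

\subsection{Grading}\label{ss:grading}

Let $h$ be nondegenerate. The \emph{generators} are the chords with $\eta\ne0$, together with the critical points of an auxiliary Morse function on $\Lambda_0$ if $q_0=q_1$. The latter have degree $\mu=\frac12$ for maxima and $\mu=-\frac12$ for minima. Along a chord with $\eta\neq0$, trivialize the contact planes symplectically so that their vertical lines become $\R\times0$. The linearized flow on $T\Sigma/\R X_H$ moves $T\Lambda_0$ through a path of lines. The degree $\mu$ is the Robbin--Salamon index \cite{RS} of this path relative to $\R\times0$.

\subsection{Floer trajectories}\label{ss:traj}

Let $\mathcal{J}$ be the set of smooth families $J=(J_{t,\eta})$, $(t,\eta)\in[0,1]\times\R$, of $\om$-compatible almost complex structures on $T^*\R^2$ such that, for some $L\geq1$,
\begin{equation}\label{JL}
L^{-1}|\zeta|^2\le\om(\zeta,J\zeta)\le L|\zeta|^2\qquad\text{for all tangent vectors }\zeta .
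\end{equation}
This includes the structures used in \cite{CFMW}. Since $J$ is an isometry of $\om(\cdot,J\cdot)$, we have $|J\zeta|\le L|\zeta|$. The matrices of these metrics are the $e^Y$ with $Y\in\mathfrak{sp}(4)$ symmetric. Linear interpolation will always refer to $h$ and $Y$. It preserves \eqref{hL} and \eqref{JL}.

A \emph{homotopy} $\Gamma=(h_s,J_s)_{s\in\R}$ is a smooth family in $\HH\times\mathcal{J}$ which equals $(h_\pm,J_\pm)$ for $\pm s$ large. Put
$$
H_s=H_0-h_s,\qquad m(s)=\sup|\p_sh_s|.
$$
We say that $\Gamma$ is \emph{bounded by $L$} if \eqref{hL} and \eqref{JL} hold with this $L$ for all $s$, and $\int_\R(m+m^2)\,ds\le L$. Any two pairs in $\HH\times\mathcal{J}$ are joined by a bounded homotopy, by linear interpolation. Constant homotopies are allowed.

A \emph{Floer trajectory} from $x$ to $y$ is a smooth solution $u=(v,\eta):\R\to\mathscr{H}_{q_0,q_1}\times\R$ of
\begin{equation}\label{Floer}
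\p_sv+J_{s,t,\eta}(v)\bigl(\p_tv-\eta X_{H_s}(v)\bigr)=0,\qquad \p_s\eta=-\int_0^1H_s(v)\,dt,
\end{equation}
which converges to the chord $x$ of $h_-$ as $s\to-\infty$ and to the chord $y$ of $h_+$ as $s\to+\infty$. Its \emph{energy} is $\int_\R(\|\p_sv\|^2+|\p_s\eta|^2)\,ds$. We denote the space of these trajectories by $\F_\Gamma(x,y)$, and the actions of the two ends by $\A(x)$ and $\A(y)$. Let $\mathcal{M}^\Gamma(a,b)$ be the set of all trajectories with $\A(x)\ge a$ and $\A(y)\le b$.

We quote the following facts from general Floer theory. See \cite{Fl,AD}, and \cite{CF,Me} and \cite[\S4.3]{AM} for the Rabinowitz functional. If $q_0=q_1$, they are to be read for flow lines with cascades \cite{Fr}, \cite[Appendix A]{CF}.
\begin{enumerate}[label=(F\arabic*)]
\item \emph{Transversality.} For nondegenerate $h$ and generic $J$, the spaces $\F(x,y)$ of the constant homotopy are transversely cut out manifolds of dimension $\mu(y)-\mu(x)$. We then call $(h,J)$ \emph{regular}. The same holds for generic homotopies between regular pairs and, with one more dimension, for generic one-parameter families of homotopies. Arbitrarily small perturbations suffice.
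\item \emph{Compactness.} Consider a sequence of trajectories from $x$ to $y$, for a compact family of homotopies between regular pairs or for concatenations $\Gamma\#_R\Gamma'$ with neck length $R\to\infty$. If the energy and $\sup(|v|+|\eta|)$ are bounded, then a subsequence converges to a possibly broken trajectory.
\item \emph{Gluing.} A once-broken trajectory with rigid, transversely cut out pieces is the limit of exactly one end of the corresponding one-dimensional moduli space.
\end{enumerate}
These facts do not see the noncompactness of $\Sigma$. The first is proved by local perturbations, and the other two concern trajectories in a compact set. There is no bubbling, since $\om=d\lambda$ and $\lambda$ vanishes on the fibres. Our task is to verify the hypothesis of (F2).

\subsection{Defining the homology}

For a regular pair $(h,J)$, let $CF_*(h)$ be the graded $\Z_2$-vector space of formal sums of generators in which only finitely many terms have action above any given level. Set
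$$
\p y=\sum_{\mu(x)=\mu(y)-1}\#\bigl(\F(x,y)/\R\bigr)\,x .
$$
For any $h\in\HH$, the group $\LRFH_*(\A^{H_0-h})$ is by definition the homology of this complex for a regular pair $(h',J)$, where $h'$ is a small compactly supported perturbation of $h$. Such pairs exist by Lemma \ref{lem:generic} and (F1). To say that the group is \emph{well defined} means that the formula for $\p$ does define a differential, and that its homology is independent of the choices.

\begin{prop}\label{prop:criterion}
Suppose that for every $L\geq1$ and $a,b\in\R$ the following hold, uniformly over all homotopies $\Gamma$ bounded by $L$.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item If $\F_\Gamma(x,y)\ne\emptyset$, then $\arsinh\A(x)\le\arsinh\A(y)+C$, where $C$ depends only on $L$.
\item The energy and $\sup(|v|+|\eta|)$ are bounded on $\mathcal{M}^\Gamma(a,b)$.
\end{enumerate}
Then $(CF_*(h),\p)$ is a chain complex for every regular pair, and the complexes of any two regular pairs are chain homotopy equivalent.
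\end{prop}

\begin{proof}
Applied to $s$-independent trajectories, (B) shows that the chords with action in $[a,b]$ are bounded. They solve an ordinary differential equation, so they form a compact set. By nondegeneracy, each bounded action interval contains finitely many generators.

By (B) and (F2), the zero-dimensional moduli spaces are finite and the one-dimensional ones are compact up to breaking. If $q_0=q_1$, then (A) confines the actions at the ends of all cascades to an interval determined by $x$ and $y$, so (B) applies to each cascade.

Every map obtained by counting rigid trajectories is defined on formal sums. Indeed, fix a level $a$. By (A), generators of action above $a$ arise only from generators of action above some $a'$. A formal sum contains finitely many of those, and by (A) again each contributes finitely many terms above $a$. Thus $\p$ is defined, and $\p^2=0$ by (F3). In the same way, a generic bounded homotopy $\Gamma$ defines a chain map
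$$
\phi^\Gamma:CF_*(h_+)\to CF_*(h_-),\qquad \phi^\Gamma(y)=\sum_{\mu(x)=\mu(y)}\#\F_\Gamma(x,y)\,x .
$$

Let $\Gamma'$ be such a homotopy in the opposite direction. Consider the one-parameter family which interpolates linearly from the constant homotopy to $\Gamma\#_{R_0}\Gamma'$ and continues as $\Gamma\#_R\Gamma'$, $R\ge R_0$. Since $m$ vanishes on the neck, the whole family is bounded by one $L$, and so is a small generic perturbation of it. Counting its rigid trajectories gives a chain homotopy between the identity and $\phi^\Gamma\phi^{\Gamma'}$. The other composition is treated in the same way.
\end{proof}

\section{Bounds on the Floer trajectories}

This section proves the following theorem.

\begin{thm}\label{thm:bounds}
Conditions \textup{(A)} and \textup{(B)} of Proposition \ref{prop:criterion} hold.
\end{thm}

The letter $C$ denotes constants which may change from line to line. They depend only on $L,B,q_0,q_1$ and, in statements about $\mathcal{M}^\Gamma(a,b)$, on $a$ and $b$.

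\subsection{An estimate on the path space}

For $(v,\eta)\in\mathscr{H}_{q_0,q_1}\times\R$ with $v=(q,p)$, put
$$
\xi=(\xi_q,\xi_p)=\p_tv-\eta X_H(v),\qquad G=\Bigl(\|\xi\|^2+\Bigl|\int_0^1H(v)\,dt\Bigr|^2\Bigr)^{1/2}.
$$
Thus $G$ is the Euclidean norm of the gradient of $\A^H$.

\begin{lem}\label{lem:path}
If $h$ satisfies \eqref{hL}, then for every $(v,\eta)$, with $\A=\A^H(v,\eta)$,
\begin{align}
|\eta|+|q_1-q_0|&\le C_0\,(|\A|+G),\label{eta}\\
\|v\|&\le C_0\,(1+|\A|+G),\label{vL2}
\end{align}
where $C_0$ depends only on $L,B,q_0,q_1$.
\end{lem}

\begin{proof}
Substituting $\p_tv=\xi+\eta X_H$ in the action gives
\begin{equation}\label{identity}
\A=\int_0^1\langle p,\xi_q\rangle\,dt+\eta\int_0^1\bigl(\lambda(X_H)-H\bigr)\,dt .
\end{equation}
By \eqref{Liou}, $|\eta|(1+\|p\|^2)\le L(|\A|+G\|p\|)$. As $(1+\|p\|)^2\le2(1+\|p\|^2)$, we get
\begin{equation}\label{etap}
|\eta|\,(1+\|p\|)\le2L\,(|\A|+G).
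\end{equation}
By \eqref{XH}, $\p_tq-\eta Bq=\xi_q+\eta(p-\p_ph)$. The matrices $e^{-t\eta B}$ are orthogonal, so integration and \eqref{etap} yield
$$
|e^{-t\eta B}q(t)-q_0|\le G+|\eta|(\|p\|+L)\le C(|\A|+G).
$$
Taking $t=1$ and using $|e^{-\eta B}q_1-q_1|\le|\eta||Bq_1|$ together with \eqref{etap}, we obtain \eqref{eta}. The same line shows $\|q\|\le|q_0|+C(|\A|+G)$. Finally, integrating $\frac12|p|^2=H-\langle p,Bq\rangle+h$ gives
$$
\tfrac12\|p\|^2\le G+\|p\|\|Bq\|+L .
$$
Hence $\|p\|\le2\|Bq\|+\sqrt{2(G+L)}$, and \eqref{vL2} follows.
\end{proof}

\subsection{The bounds on the action}

Let $u=(v,\eta)$ be a Floer trajectory of a homotopy bounded by $L$. Put $\fa(s)=\A^{H_s}(u(s))$, and let $\xi(s)$ and $G(s)$ be the quantities above for $H_s$ and $u(s)$. By \eqref{Floer},
$$
\fa'=\int_0^1\om(\xi,J\xi)\,dt+|\p_s\eta|^2+\eta\int_0^1(\p_sh_s)(v)\,dt .
$$
So \eqref{JL} and \eqref{eta} give
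\begin{equation}\label{ODE}
\fa'\ge\frac{G^2}{L}-C_0\,m\,(|\fa|+G).
\end{equation}

\begin{lem}\label{lem:action}
Condition \textup{(A)} holds. Moreover, $\sup|\fa|\le C$ and $\int_\R G^2\,ds\le C$ for all $u\in\mathcal{M}^\Gamma(a,b)$.
\end{lem}

\begin{proof}
Since $C_0mG\le G^2/(2L)+LC_0^2m^2/2$, inequality \eqref{ODE} implies
\begin{equation}\label{ODE2}
\fa'\ge\frac{G^2}{2L}-C\,(m+m^2)\sqrt{1+\fa^2}.
\end{equation}
In particular $(\arsinh\fa)'\ge-C(m+m^2)$, and therefore
$$
\arsinh\fa(s_1)\le\arsinh\fa(s_2)+CL\qquad\text{for }-\infty\le s_1\le s_2\le+\infty .
$$
This contains (A). For $u\in\mathcal{M}^\Gamma(a,b)$, the choice $s_1=-\infty$ bounds $\fa$ from below and the choice $s_2=+\infty$ bounds it from above. Integrating \eqref{ODE2} over $\R$ then bounds $\int G^2\,ds$.
\end{proof}

\subsection{The $L^2$ bounds}

\begin{lem}\label{lem:L2}
The energy is bounded on $\mathcal{M}^\Gamma(a,b)$. Moreover, for all $u\in\mathcal{M}^\Gamma(a,b)$ and $s\in\R$,
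$$
|\eta(s)|+\|v(s)\|+\|\eta(s)X_{H_s}(v(s))\|\le C .
$$
\end{lem}

\begin{proof}
Regard $u$ as a curve in the Hilbert space $L^2\times\R$. By \eqref{Floer} we have $\|\p_su\|\le LG$, so Lemma \ref{lem:action} bounds the energy. Lemmas \ref{lem:path} and \ref{lem:action} give $\|u\|\le C(1+G)$. Hence
$$
\|u(s)\|\le\int_s^{s+1}\bigl(\|u\|+\|\p_su\|\bigr)\le C\int_s^{s+1}(1+G)\le C .
$$
The bound on the last term follows because $|X_{H_s}(v)|\le C(1+|v|)$.
\end{proof}

\subsection{The $L^\infty$ bounds}

The remaining step does not involve the Hamiltonian.

\begin{lem}\label{lem:sup}
Let $v:[-1,1]\times[0,1]\to T^*\R^2$ be smooth, with $v(s,i)\in T^*_{q_i}\R^2$ for $i=0,1$. Suppose that
$$
\p_sv=-J\xi,\qquad \p_tv=\xi+g,
$$
where $J=J(s,t)$ are compatible complex structures satisfying \eqref{JL}, and
$$
\sup_s\|v(s)\|\le L,\qquad\sup_s\|g(s)\|\le L,\qquad\int_{-1}^1\|\xi(s)\|^2\,ds\le L .
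$$
Then $|v(0,t)|\le C$ for all $t\in[0,1]$, where $C$ depends only on $L$.
\end{lem}

\begin{proof}
Put
$$
e(s)=\|\p_sv\|^2+\|\p_tv\|^2,\qquad E(r)=\int_{-r}^re(s)\,ds,\qquad S(w)=\int_0^1\lambda(\p_tw)\,dt .
$$
Then $e\le C(1+\|\xi\|^2)$, so $E(1)\le C$. On $\mathscr{H}_{q_0,q_1}$ we have $dS(w)[\zeta]=\int_0^1\om(\zeta,\p_tw)\,dt$, since the $q$-component of $\zeta$ vanishes at both ends. Therefore
$$
\frac{d}{ds}S(v(s))=\int_0^1\bigl(\om(\xi,J\xi)-\om(J\xi,g)\bigr)\,dt\ge\frac{\|\xi\|^2}{L}-L^2\|\xi\|\ge\frac{\|\xi\|^2}{2L}-\frac{L^5}{2}.
$$
So there are positive constants $C_1,C_2$ with $e\le C_1\frac{d}{ds}S(v(s))+C_2$. Writing $v_\pm=v(\pm r)$ for $0<r\le1$, we get
\begin{equation}\label{ES}
E(r)\le C_1\bigl(S(v_+)-S(v_-)\bigr)+2C_2r .
\end{equation}

Now $S$ is quadratic, so $S(v_+)-S(v_-)$ equals the differential of $S$ at the midpoint, applied to $v_+-v_-$. The Cauchy--Schwarz inequality gives $\|v_+-v_-\|^2\le2rE(r)$ and $\|\p_tv_++\p_tv_-\|^2\le2E'(r)$. Hence
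$$
S(v_+)-S(v_-)=\frac12\int_0^1\om(v_+-v_-,\p_tv_++\p_tv_-)\,dt\le\sqrt{rE(r)E'(r)} .
$$
Insert this in \eqref{ES} and use $C_1\sqrt{rEE'}\le\frac12E+\frac12C_1^2rE'$. The result is
$$
E\le C_1^2\,rE'+4C_2r .
$$
With $N=C_1^2+4C_2+1$, the function $F(r)=E(r)+r$ thus satisfies $F\le NrF'$. This says that $r^{-1/N}F(r)$ is nondecreasing, so
\begin{equation}\label{decay}
E(r)\le F(1)\,r^{1/N}\le Cr^{1/N}\qquad\text{for }0<r\le1 .
\end{equation}

Fix $t$. Choose nested intervals $[0,1]=I_0\supset I_1\supset\cdots$ of lengths $2^{-k}$ which contain $t$. Let $\bar v_k$ be the mean of $v$ over the square $Q_k=[0,2^{-k}]\times I_k$. Then $|\bar v_0|\le L$ and $\bar v_k\to v(0,t)$. By the Poincar\'e inequality on $Q_k$ and \eqref{decay},
$$
|\bar v_{k+1}-\bar v_k|\le2^{k+1}\|v-\bar v_k\|_{L^2(Q_k)}\le C\|\nabla v\|_{L^2(Q_k)}\le C\,2^{-k/(2N)} .
$$
Summing over $k$ proves the lemma.
\end{proof}

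\begin{proof}[Proof of Theorem \ref{thm:bounds}]
Condition (A) is part of Lemma \ref{lem:action}. Lemma \ref{lem:L2} bounds $\eta$ and the energy on $\mathcal{M}^\Gamma(a,b)$. By these two lemmas, every translate $v(s_0+\cdot,\cdot)$ satisfies the hypotheses of Lemma \ref{lem:sup}, with $g=\eta X_{H_s}(v)$ and a larger constant $L$ that is independent of $\Gamma$, $u$ and $s_0$. This bounds $|v|$ and proves (B).
\end{proof}

\subsection{The homology of the Copernican Hamiltonian}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:bounds} and Proposition \ref{prop:criterion}, every regular pair in $\HH\times\mathcal{J}$ defines a chain complex, and all these complexes have isomorphic homology. This gives both the independence of the auxiliary choices and the independence of $h$.
\end{proof}

\section{Positive Lagrangian Rabinowitz Floer homology}\label{sec:pos}

From now on $q_0\ne q_1$. We first show that the positive part is independent of $h$, and then compute it for a large constant $h$.

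\subsection{Definition and invariance}

By \eqref{identity} and \eqref{Liou}, the action of a chord has the sign of $\eta$, and so it is not zero. Since $\p$ does not increase the action, the sums of generators of negative action form a subcomplex $CF^{\le0}_*$. The group $\LRFH^+_*$ is the homology of $CF_*/CF_*^{\le0}$, again taken for a nearby regular pair.

\begin{prop}\label{prop:pos}
The complexes $CF_*/CF_*^{\le0}$ of any two regular pairs are chain homotopy equivalent.
\end{prop}

\begin{proof}
Call a homotopy bounded by $L$ \emph{slow} if $\sup m<|q_1-q_0|/(LC_0^2)$. Consider a Floer trajectory of a slow homotopy. At a zero of $\fa$, inequality \eqref{eta} gives $G\ge|q_1-q_0|/C_0$. Then \eqref{ODE} gives
$$
\fa'\ge G\,(G/L-C_0m)>0 .
$$
So a trajectory which starts at a chord of positive action keeps positive action, and it ends at a chord of positive action. Consequently, all maps which count trajectories of slow homotopies preserve $CF_*^{\le0}$.

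Choose $L$ large enough, with some room for perturbations, for all homotopies in the proof of Proposition \ref{prop:criterion}. Now replace $s$ by $s/T$ in $\Gamma$ and $\Gamma'$, with $T\geq1$. This divides $\sup m$ by $T$ and does not increase $\int(m+m^2)\,ds$. For large $T$, the homotopies $\Gamma$ and $\Gamma'$ are slow, and so are their concatenations, the interpolations with the constant homotopy, and small perturbations of all of these. Hence the chain maps and chain homotopies in that proof descend to the quotients.
\end{proof}

\subsection{The critical set at high energy}

\begin{lem}\label{lem:chords}
Let $h\equiv c$ with $2c>|Bq_0||Bq_1|$. Then there is exactly one chord with $\eta>0$ and exactly one with $\eta<0$. Both are nondegenerate.
\end{lem}

\begin{proof}
The solution of $\p_tv=\eta X_H(v)$ with $v(0)=(q_0,p_0)$ is
$$
q(t)=e^{t\eta B}(q_0+t\eta p_0),\qquad p(t)=e^{t\eta B}p_0 .
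$$
Chords are the zeros of $(p_0,\eta)\mapsto(q(1)-q_1,H(q_0,p_0))$, and nondegenerate chords are its regular zeros. For $\eta\ne0$, the first component is an invertible affine function of $p_0$. It vanishes at $p_0=w/\eta$, where $w=e^{-\eta B}q_1-q_0$. So chords correspond to the zeros of
$$
f(\eta)=\eta^2H(q_0,w/\eta)=\tfrac12|w|^2+\eta\langle w,Bq_0\rangle-c\eta^2,
$$
and nondegenerate chords correspond to simple zeros. From $w'=-B(w+q_0)$ we get $\langle w,w'\rangle=-\langle w,Bq_0\rangle$, hence
$$
f'(\eta)=-\eta\,\bigl(2c+\langle Be^{-\eta B}q_1,Bq_0\rangle\bigr).
$$
The bracket is at least $2c-|Bq_0||Bq_1|>0$, and $f(0)=\frac12|q_1-q_0|^2>0$. Thus $f$ has exactly one zero on each half-line, and both zeros are simple.
\end{proof}

\subsection{The Maslov index}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
By Proposition \ref{prop:pos}, the positive part is well defined and can be computed with $h\equiv c$ as in Lemma \ref{lem:chords}. The quotient complex then has a single generator, and it remains to find its degree.

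Lemma \ref{lem:chords} also applies with $\tau B$ in place of $B$, for all $\tau\in[0,1]$. This gives a continuous family of nondegenerate chords with $\eta>0$. The associated paths of lines all start at $\R\times0$ and end transverse to it, so they have the same index \cite[Theorem 2.4]{RS}.

For $\tau=0$ the momentum $p$ is constant. Let $\nu$ be a unit vector orthogonal to it. The contact plane consists of the vectors $(\delta p,\delta q)=(x\nu,y\nu)$, and on it $\om=dx\wedge dy$. The linearized flow is $(x,y)\mapsto(x,y+t\eta x)$, which takes $\R\times0$ to the graph of multiplication by $t\eta$. A path of graphs of symmetric matrices $A(t)$ has index $\frac12\operatorname{sign}A(1)-\frac12\operatorname{sign}A(0)$ \cite[Theorem 2.3]{RS}. Hence $\mu=\frac12$.
\end{proof}

\section{Non-compactly supported potentials}

Potentials without compact support were treated by cutting them off, under a decay condition in \cite[Proposition 1.3]{CFMW} and at high energy in \cite{W1}. If $V\geq0$ and both $V$ and $dV$ are bounded, no cut-off is needed, because $V+c$ already lies in $\HH$ for every $c>0$.

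\begin{proof}[Proof of Corollary \ref{cor:chord}]
Choose nondegenerate $h_n\to h$ by Lemma \ref{lem:generic}. Join each $h_n$ to the constant of Lemma \ref{lem:chords} by a generic slow homotopy, with one bound $L$ for all $n$. The continuation map to the positive complex of $h_n$ is nonzero on the single generator. By (A), $h_n$ therefore has a chord $(v_n,\eta_n)$ whose action is positive and bounded independently of $n$. By \eqref{eta}, the numbers $\eta_n>0$ are bounded. The initial points $v_n(0)$ are bounded as well, since they lie in $T^*_{q_0}\R^2\cap(H_0-h_n)^{-1}(0)$. So a subsequence converges to a chord of $h$ with $\eta\ge0$, and $\eta\ne0$ because $q_0\ne q_1$. The second assertion is the case $h=V+c$.
\end{proof}

\end{document}
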